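# The sharp dependence on dimension in the geometric Whitney problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Ivanov, Kurylev, Lassas and Narayanan proved that an almost intrinsic metric space whose $r$-balls are $\delta$-close to Euclidean $n$-balls is close to a Riemannian manifold of curvature at most $C(n)\delta r^{-3}$. We replace $C(n)$ by $33$, with approximation constant $O(n\log n)$, assuming only $\delta/r<n^{-C}$. We also prove that the order $n\log n$ is optimal for any curvature constant independent of $n$.

## 1. Results

We use the definitions of [1].

- A metric space $X$ is *$\delta$-close to $\mathbb R^n$ at scale $r$* if every $r$-ball in $X$ has pointed Gromov–Hausdorff distance less than $\delta$ from the Euclidean $r$-ball.
- It is *$\delta$-intrinsic* if any two points are joined by a chain with $d(x_i,x_{i+1})<\delta$ and $d(x_i,x_j)+d(x_j,x_k)<d(x_i,x_k)+\delta$ for $i<j<k$.
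- A *$(\lambda,\varepsilon)$-quasi-isometry* is a map $f$ with $\varepsilon$-dense image such that $\lambda^{-1}d(x,y)-\varepsilon<d(fx,fy)<\lambda d(x,y)+\varepsilon$.

**Previous results.** Theorem 1 of [1] states the following. If $X$ is $\delta$-intrinsic and $\delta$-close to $\mathbb R^n$ at scale $r$, and $\delta<\sigma(n)r$, then $X$ is $(1+A(n)\delta/r,\,A(n)\delta)$-quasi-isometric to a complete $n$-manifold with $|\mathrm{Sec}|\le K(n)\delta r^{-3}$ and injectivity radius at least $r/2$. The constants are not computed, and the authors note that several constants in their paper depend exponentially on $n$.

The sequels [2, 3] treat noisy and partial data and keep dimension-dependent constants. Polynomial dependence is known for two different problems: fitting a submanifold of Euclidean space to noisy samples [4], and classical Whitney extension [5]. For the intrinsic problem, I know of no earlier polynomial bound and no lower bound growing with $n$.

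**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $n\ge2$, $K\ge33$, and*
$$A=Cn\Big(1+\frac{\log n}{K}\Big),\qquad 0<\delta<n^{-C}r .$$
*If $X$ is $\delta$-intrinsic and $\delta$-close to $\mathbb R^n$ at scale $r$, there is a complete smooth Riemannian $n$-manifold $M$ such that*

1. *$X$ and $M$ are $(1+A\delta/r,\,A\delta)$-quasi-isometric;*
2. *$|\mathrm{Sec}_M|\le K\delta r^{-3}$;*
3. *$\mathrm{inj}_M\ge r-A\delta$.*

**Theorem 2.** *Let $n\ge2$ and $A,K\ge1$. Suppose that, for all sufficiently small $\delta/r$, every $X$ as above admits a complete Riemannian $n$-manifold satisfying 1 and 2. Then, with an absolute constant $c>0$,*
$$A\ge c\,\frac{n\log n}{K}\,\min\Big\{1,\frac{\log n}{K}\Big\}.$$

Thus for $33\le K\le 33+\log n$ the best possible $A$ has order exactly $n\log n/K$. Also $\max(A,K)\ge cn^{1/3}$ always, so some polynomial loss is unavoidable. I do not claim that $33$ or the threshold $n^{-C}$ is optimal, and the two bounds do not match when $K\gg\log n$.

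Section 3 constructs a preliminary manifold with polynomial losses. Section 4 corrects its metric by averaging the distances of $X$ over regions much larger than $r$. Section 5 proves Theorem 2 with a random Finsler metric.

High powers of bump functions and spectral projections are ideas borrowed from [4]. Lemma 6 combines arguments of Kwapień [6] and Enflo–Lindenstrauss–Pisier [7]; compare Kalton [8]. The logarithmic cutoff in Section 5 is modelled on the Kalton–Peck map [9].

## 2. Preliminaries

We take $r=1$ unless stated otherwise. The constants $C,c$ and those in $O(\cdot)$ are absolute. The letter $P$ denotes a quantity at most $n^C$, and $O_*(t)$ means bounded by $Pt$. An estimate holds *smoothly* if it also holds for derivatives of any fixed order. The exponent may depend on the order, but only boundedly many orders are used.

The exponent in $\delta<n^{-C}$ is chosen last. So every $O_*(\delta)$ term is as small as we wish, and every $O_*(\delta^2)$ term is at most $\delta/100$.

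We quote two dimension-free facts from [1].

**(F1)** [1, Lemma 2.5] Let $X,Y$ be $\eta$-intrinsic and $a>15\eta$. Suppose $f:X\to Y$ has $\eta$-dense image, and $|d(fx,fy)-d(x,y)|<\eta$ whenever one of the two distances is less than $a$. Then $f$ is a $(1+10\eta/a,3\eta)$-quasi-isometry.

**(F2)** [1, Proposition 1.9 and Lemma 2.2] Let $X$ be $\delta$-close to $\mathbb R^n$ at scale $a$. If $X$ has a $(1+\eta,\eta)$-quasi-isometry to a complete $n$-manifold $M$ with $|\mathrm{Sec}|\le a^{-2}$, then $\mathrm{inj}_M\ge a-C(\delta+\eta+a\eta)$.

Recall also that a $(\lambda,\varepsilon)$-quasi-isometry gives a $(\lambda,3\lambda\varepsilon)$-quasi-isometry in the other direction.

A *chart at $x\in X$* is a map $f$ from $B(x,r)$ to the Euclidean $r$-ball about $f(x)$ that changes distances by at most $2\delta$ and has $2\delta$-dense image. Charts exist at every point.

**Linearization.** Let $h$ be a symmetric 2-tensor and $\xi$ a vector field on $\mathbb R^n$. With $e=(y'-y)/|y'-y|$, put
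$$Ih(y,y')=\int_{[y,y']}h(e,e)\,ds,\qquad G\xi(y,y')=\langle\xi(y')-\xi(y),e\rangle,$$
$$\mathcal R[h](u,v)=2\partial_u\partial_vh(u,v)-\partial_u^2h(v,v)-\partial_v^2h(u,u).$$
Then $I(\operatorname{sym}D\xi)=G\xi$ and $\mathcal R[\operatorname{sym}D\xi]=0$. Let $g_E$ be the Euclidean metric. If $\|h\|_{C^1}\le\eta$ is small, then $g_E+2h$ satisfies, at bounded distances and for unit $u,v$,
$$d(y,y')=|y-y'|+Ih+O_*(\eta^2),\qquad \langle \mathrm{Rm}(u,v)v,u\rangle=\mathcal R[h](u,v)+O_*(\eta^2).\tag{2.1}$$
If $\xi$ is $\eta$-Lipschitz, then $G\xi$ is $C\eta$-Lipschitz, and $\mathrm{id}+\xi$ changes bounded distances by $G\xi+O(\eta^2)$.

**Lemma 3.** *(a) A map from a Euclidean $n$-ball to $\mathbb R^n$ that changes distances by at most $\eta$ is within $Cn\eta$ of an isometry.*

*(b) Let $f,f'$ be charts centred within $3/4$ of $x$, with $f'=f+O_*(\delta)$ on $B(x,1/10)$. Let $\lambda$ be a countably supported signed measure on this ball, of total mass $0$ and total variation at most $4$. If $\int f\,d\lambda=O_*(\delta)$, then $\int f'd\lambda=\int f\,d\lambda+O(\delta)$.*

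*Proof.* (a) Normalize the ball to be the closed unit ball and the map $\phi$ to fix $0$. We may assume $\eta<c/n$. Polarization gives $\langle\phi y,\phi y'\rangle=\langle y,y'\rangle+O(\eta)$. So the matrix with columns $\phi(e_i)$ is within $Cn\eta$ of an orthogonal matrix. Now use $\langle\phi y,\phi e_i\rangle=y_i+O(\eta)$.

(b) Translate so that $f(x)=f'(x)=0$. For $u\in B(x,1/10)$,
$$\int\big(d(y,x)^2-d(y,u)^2\big)\,d\lambda(y)=2\Big\langle\int f\,d\lambda,f(u)\Big\rangle+O(\delta),$$
and likewise for $f'$. Subtracting gives $\langle\int(f'-f)\,d\lambda,f'(u)\rangle=O(\delta)$. The points $f'(u)$ are $2\delta$-dense in $B(0,1/20)$. ∎

**Lemma 4.** *Let $0\le u_j\le1$ be functions that are smoothly $O_*(1)$. Suppose that each point has a neighbourhood meeting at most $C^n$ supports, and that $\max_ju_j\ge1/2$. Then the partition of unity $\theta_j=u_j^N/\sum_lu_l^N$, with $N=100n$, is smoothly $O_*(1)$ as a map into $\ell_1$.*

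*Proof.* Put $S=\sum u_j^N\ge2^{-N}$. By Hölder's inequality, $\sum u_j^{N-a}\le(C^n/S)^{a/N}S\le C^aS$. Hence $\sum\|D^au_j^N\|\le PS$, and the quotient rule applies. ∎

**Lemma 5.** *If a Borel function on an interval satisfies $|U(t)-U(t')|\le\eta$ for $|t-t'|\le1/4$, then $|\int U\phi'|\le C\eta(\|\phi\|_1+\|\phi'\|_1)$ for all $\phi\in C_c^1$.*

*Proof.* By piecewise linear interpolation, $U$ is within $2\eta$ of a $C\eta$-Lipschitz function. ∎

**Lemma 6.** *Let $H:\mathbb R^n\to\mathbb R$ be Borel and locally bounded, with $H(tv)=t^2H(v)$ for $t\in\mathbb R$ and*
$$|H(u+v)+H(u-v)-2H(u)-2H(v)|\le\eta(|u|^2+|v|^2).$$
*Then on the unit sphere $H$ is within $C\eta\log n$ of a quadratic form.*

*Proof.* For independent centred Gaussian vectors $U,V$, the hypothesis gives
$$|\mathbb EH(U+V)-\mathbb EH(U)-\mathbb EH(V)|\le\eta\,\mathbb E(|U|^2+|V|^2).$$
Splitting sums dyadically, we get, for independent standard Gaussians $g_j$,
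$$\Big|\mathbb EH\Big(\sum_{j\le m}g_jw_j\Big)-\sum H(w_j)\Big|\le C\eta\log(2m)\sum|w_j|^2.$$
Let $\mathcal C$ be the convex hull of the points $\pm(v\otimes v,H(v))$ with $|v|=1$. If $(0,t)\in\mathcal C$, Carathéodory's theorem gives $(0,t)=\sum c_j(v_j\otimes v_j,H(v_j))$, with at most $n^2+2$ terms and $\sum|c_j|\le1$. The two vectors $\sum_{\pm c_j>0}g_j|c_j|^{1/2}v_j$ have the same covariance, hence the same law. Therefore $|t|\le C\eta\log n$.

A supergradient at $0$ of the concave function $T\mapsto\sup\{t:(T,t)\in\mathcal C\}$ is the required form. ∎

## 3. A manifold with polynomial losses

**Proposition 7.** *Under the hypotheses of Theorem 1, $X$ is $(1+P\delta,P\delta)$-quasi-isometric to a complete $n$-manifold $(M_0,g_0)$ with $\mathrm{inj}\ge0.9$ and $|\nabla^j\mathrm{Rm}|\le P\delta$ for each fixed $j$.*

*Proof.* In this proof only, rescale so that $r=1000$. Choose a maximal $1$-separated set $\{x_i\}$ and charts $f_i$ at $x_i$ with $f_i(x_i)=0$. Write $i\sim j$ if $d(x_i,x_j)\le200$. By volume comparison each index has at most $C^n$ neighbours, and so there are countably many indices.

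For $i\sim j$, Lemma 3(a) gives isometries $\alpha_{ij}=\alpha_{ji}^{-1}$, with $\alpha_{ii}=\mathrm{id}$, such that $f_i=\alpha_{ij}f_j+O_*(\delta)$ on $B(x_i,300)\cup B(x_j,300)$. For pairwise neighbours it follows that $\alpha_{ij}\alpha_{jl}=\alpha_{il}+O_*(\delta)$ as affine maps.

*Local embeddings.* We work in the $\ell_1$-sum of copies of $\mathbb R\oplus_1\mathbb R^n$, with points $z=(z_j^0,z_j')_j$. Let $\chi$ be a radial cutoff, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. On $\{|y|<100\}$, let $(\theta_{ij})_{j\sim i}$ be the partition that Lemma 4 associates with the functions $\chi(\alpha_{ji}y)$. Define
$$F_i(y)=\big(\theta_{ij}(y)\,(1,\alpha_{ji}y)\big)_j,\qquad L_iz=\sum_{j\sim i}\big(z_j^0\alpha_{ij}(0)+D\alpha_{ij}\,z_j'\big).$$
Then $L_iF_i=\mathrm{id}$, $\|L_i\|\le C$, $\|F_i\|\le4$, and $F_i$ is smoothly $O_*(1)$.

Let $E_i$ be the finite-dimensional affine space of those $z$ that have $\sum z_j^0=1$ and are supported on indices with $d(x_i,x_j)\le40$. Let $V_i$ be its direction space, and put
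$$U_i=\{z\in E_i:\ \|z\|<5,\ |L_iz|<10\}.$$
If $d(x_i,x_j)\le80$, then, smoothly,
$$F_j\alpha_{ji}=F_i+O_*(\delta)\ \text{ on }B(0,11),\qquad L_j=\alpha_{ji}L_i+O_*(\delta)\ \text{ on }U_i.\tag{3.1}$$
Both follow from the approximate cocycle relation. For the first, interpolate linearly between the two families of cutoffs, with a parameter ranging over $[0,\delta]$, and apply Lemma 4 with this extra variable.

*Gluing.* Define $R(z)=\sum_jz_j^0F_j(L_jz)$. It maps $U_i$ into $E_i$, and by (3.1), $R=F_iL_i+O_*(\delta)$ smoothly. Both $R(z)$ and the range of $DR(z)$ are supported in
$$J_i(z)=\{l\sim i:\ |L_iz-f_i(x_l)|<4\}.$$
The operator $DR(z)$ on $V_i$ is within $O_*(\delta)$ of the projection $\Pi_0(z)=DF_i(L_iz)L_i$, whose norm is at most $P$. Let $\Pi(z)$ be the Riesz projection of $DR(z)$ for the circle of radius $1/2$ about $1$. The resolvent formula gives $\Pi=\Pi_0+O_*(\delta)$ smoothly. Put
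$$M_i=\{z\in U_i:\ z-R(z)\in\operatorname{ran}\Pi(z)\},\qquad M_0=\bigcup_iM_i,$$
with the indices $i$ numbered from $1$.

The defining condition does not depend on $i$. Indeed, at $z\in U_i\cap U_j$, by (3.1), both versions of $DR(z)$ map into $V_i\cap V_j$, where they agree. So they have the same generalized eigenspaces for nonzero eigenvalues.

Write $z=F_i(y)+w$ with $L_iw=0$. Since $1-\Pi_0$ is injective on the range of $1-\Pi$, the condition is equivalent to $(1-\Pi_0)(1-\Pi)(z-Rz)=0$. The left side lies in $\ker L_i$ and equals $w+O_*(\delta)$ smoothly. By the contraction principle and the implicit function theorem,
$$M_i=\psi_i(B(0,10)),\qquad L_i\psi_i=\mathrm{id},\qquad \psi_i=F_i+O_*(\delta)\ \text{smoothly}.$$

A point $z\in M_i$ is supported in $J_i(z)$. The corresponding net points lie within $15$ of $x_i$ and within $9$ of each other. Points of $M_0$ at $\ell_1$-distance less than $1$ have intersecting supports. Hence all points of $M_0$ near $z$ lie in $U_i$, and so in $M_i$. Thus $M_0$ is a smooth manifold parametrized by the $\psi_i$. The support property and (3.1) also give
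$$\psi_i(y)=\psi_j(\alpha_{ji}y+O_*(\delta))\quad\text{if }i\sim j,\ |y|<10,\ |\alpha_{ji}y|<9.\tag{3.2}$$

*The metric.* Let $g_0$ be the restriction of $\sum_jz_j^0|dL_j|^2$ to $M_0$. By (3.1), $\psi_i^*g_0=g_E+O_*(\delta)$ smoothly. This gives the curvature bounds. By (3.2), the sets $\psi_j(B(0,2))$ cover $M_0$, so $g_0$ is complete.

For $x\in X$, choose $i$ with $d(x,x_i)\le1$ and put $\Psi_0x=\psi_i(f_ix)$. By (3.2), $\Psi_0x=\psi_j(f_jx+O_*(\delta))$ whenever $d(x,x_j)<8$. Hence $\Psi_0$ has $P\delta$-dense image and changes distances less than $6$ by $O_*(\delta)$. In particular $M_0$ is connected.

If $d(\Psi_0x,\Psi_0x')<1$, then $\Psi_0x'\in\psi_i(B(0,3))$. By (3.1), $L_i\Psi_0x'=f_ix'+O_*(\delta)$, so $d(x,x')<6$. Now apply (F1) and (F2). ∎

## 4. Proof of Theorem 1

Let $s^2=C_1(1+K^{-1}\log n)$, where $C_1$ is a large absolute constant fixed in Step 5. Let $\mu$ be the convolution of three uniform probability densities on $B(0,s\sqrt n)$ with a smooth radial probability density supported in the unit ball. A directional derivative of the uniform density on $B(0,s\sqrt n)$ has total variation at most $C/s$. Hence, for unit vectors,
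$$\|\partial_{v_1}\cdots\partial_{v_j}\mu\|_1\le Cs^{-j}\qquad(j\le3).\tag{4.1}$$
Put $\nu=\mu*\mu$ and $k=\lceil240s\sqrt n\rceil$. Then $\nu$ is supported in $B(0,k/30)$.

### Step 1. Coordinates

Fix $o\in M_0$, and pull everything back by $\exp_o$ to $D=B(0,100k)\subset T_oM_0\cong\mathbb R^n$. The map $\exp_o$ need not be injective on $D$. We only use points of $B(0,10k)$. On $D$,
$$g_0=g_E+2h_0,\qquad h_0=O_*(\delta)\ \text{smoothly}.$$
To see this, take the radially parallel frame. Its coframe $\vartheta$ and connection form $\omega$ satisfy
$$\omega_x(v)=\int_0^1t\,\mathrm{Rm}_{tx}(x,\vartheta_{tx}v)\,dt,\qquad\vartheta_x(v)=v+\int_0^1t\,\omega_{tx}(v)x\,dt.$$
Differentiate these equations and induct on the order, using Proposition 7 and $k\le P$.

The geodesic and transport equations then show that $\exp_xz=x+z+O_*(\delta)$, and that parallel transport along this geodesic is $\mathrm{id}+O_*(\delta)$. Both estimates hold smoothly.

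### Step 2. A regular parametrization of $X$

We construct a Borel $(1+P\delta,P\delta)$-quasi-isometry $q:M_0\to X$, with countable range, that has the following property. In every $D$ and for every $x$, there are a chart $f_x$ at $q(x)$ and a vector field $\xi_x$, with supremum and Lipschitz constant $O_*(\delta)$, such that
$$f_x(qy)=y+O_*(\delta)\qquad(|y-x|\le0.999),\tag{4.2}$$
$$f_x(qy)=y+\xi_x(y)+O(\delta)\qquad(|y-x|\le1/2).\tag{4.3}$$
The important point is that the error in (4.3) has an absolute constant.

Start with a Borel $(1+P\delta,P\delta)$-quasi-isometry $q_0:M_0\to X$ with countable range. Let $f$ be a chart centred within $O_*(\delta)$ of $q_0(x)$. The map $fq_0$ changes small distances by $O_*(\delta)$. Apply Lemma 3(a) to boundedly many overlapping balls of radius $10^{-4}$ along each ray from $x$. After composing $f$ with an isometry, we obtain $f(q_0y)=y+O_*(\delta)$ for $|y-x|\le0.999$.

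Let $\kappa_p$ be the image under $\exp_p$ of the uniform probability measure on the ball of radius $1/100$. For each $p$ in a countable $\delta$-net of $M_0$, take a chart $\tilde f$ at $q_0(p)$ and choose $q(p)$ with
$$\tilde f(qp)=\int\tilde fq_0\,d\kappa_p+O(\delta).$$
Extend $q$ to be constant on the cells of a Borel partition associated with the net. Then $d(q,q_0)=O_*(\delta)$, which gives (4.2).

By Lemma 3, the displayed relation holds in all nearby charts. This gives (4.3) with
$$\xi_x(y)=\Big(\int y'\,d\kappa_y(y')-y\Big)+\int(f_xq_0-\mathrm{id})\,d\kappa_y .$$
The first term is smoothly $O_*(\delta)$ by Step 1. The second is $O_*(\delta)$-Lipschitz, because $y\mapsto\kappa_y$ is $P$-Lipschitz in total variation. The charts can be taken from a countable family and normalized by piecewise constant isometries, so all choices are Borel.

Given $x'\in X$, choose $o$ with $d(x',qo)=O_*(\delta)$ and solve $y+\xi_0(y)=f_0(x')$. By (4.3), $d(qy,x')=O(\delta)$. So $q$ has $O(\delta)$-dense image.

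For $|y-y'|<1$ define
$$\rho(y,y')=d_X(qy,qy')-|y-y'|.$$
By (4.3),
$$\rho=G\xi_x+O(\delta)\quad\text{on }B(x,1/2)\times B(x,1/2).\tag{4.4}$$
In particular $\rho=O_*(\delta)$, and moving its arguments by $O_*(\delta)$ changes it by only $O(\delta)$.

### Step 3. Averaged lengths

For a unit vector $v$, a point $y\perp v$ and $t\ge0$, cut the segment from $y$ to $y\pm tv$ into consecutive pieces of length $1/4$, the last possibly shorter. Define $F_v(y\pm tv)$ to be $\pm$ the sum of $\rho$ over these pieces. Then $F_v=O_*(\delta)$ and $F_{-v}=-F_v$. By (4.4), $\rho$ is additive along short segments up to $O(\delta)$, so
$$F_v(y+tv)-F_v(y)=\rho(y,y+tv)+O(\delta)\qquad(0\le t<1)\tag{4.5}$$
for all $y$. Define
$$H(x,v)=\partial_v(\mu*F_v)(x),$$
and extend it 2-homogeneously in $v$.

Consider an affine 2-plane. Choose on it a partition of unity $\chi_j$ subordinate to discs of radius $1/4$, with absolute bounds on derivatives and multiplicity. Let $\xi_j$ be the field $\xi_x$ at the centre of the $j$th disc. For $v$ parallel to the plane, (4.4) and (4.5) show that on this disc $F_v-\langle\xi_j,v\rangle$ is within $O(\delta)$ of a function that is constant in the direction $v$. Hence, for a test function $\phi$ on the plane,
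$$\int F_v\,\partial_v\phi=\sum_j\int\langle\xi_j,v\rangle\,\partial_v(\chi_j\phi)+O(\delta)\|\phi\|_{W^{1,1}}.$$
The sum is a quadratic form in $v$, so it satisfies the parallelogram law. Integrating over parallel planes and using (4.1), we find that $H(x,\cdot)$ satisfies the hypothesis of Lemma 6 with $\eta=O(\delta)$.

Similarly, let $v_1,v_2,v_3$ be unit vectors with sum $0$, and write $\partial_i=\partial_{v_i}$ and $F=\sum F_{v_i}$. Since $\sum_i\langle\xi_j,v_i\rangle=0$, the same argument gives $\int F\,\partial_1\partial_2\partial_3\phi=O(\delta)\|\phi\|_{W^{3,1}}$ on each plane parallel to the $v_i$. Therefore
$$\partial_1\partial_2\partial_3(\mu*F)=O(\delta).\tag{4.6}$$

Next we show that
$$S(x,v)=H(x,v)-(\mu*h_0)(x)(v,v)$$
is independent of $o$ up to $O(\delta)$. Use primes for normal coordinates centred at the image of $x$ in $M_0$. For a suitable orthonormal frame, the transition map to $D$ is $y\mapsto x+y+\zeta(y)$, with $\zeta=O_*(\delta)$ smoothly. By (4.4),
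$$\rho'=\rho(x+\cdot,x+\cdot)+G\zeta+O(\delta),\qquad h_0'=h_0(x+\cdot)+\operatorname{sym}D\zeta+O_*(\delta^2).$$
Apply Lemma 5 to $F_v'-F_v(x+\cdot)-\langle\zeta,v\rangle$ on each line parallel to $v$. The terms containing $\zeta$ cancel, and $S'(0,v)=S(x,v)+O(\delta)$ for $|v|=1$.

The function $S$ is $O_*(\delta)$ and is $O_*(\delta)$-Lipschitz in $x$. Choose a maximal separated net in $M_0$ of mesh $1/P$, so fine that $S$ varies by at most $\delta$ over three times the mesh. At each net point, Lemma 6 gives a quadratic form within $O(\delta\log n)$ of $S$. Extend it with constant coefficients in normal coordinates, and glue by Lemma 4. We obtain a symmetric tensor field $Q$ on $M_0$ such that, in every $D$,
$$Q=O_*(\delta)\ \text{smoothly},\qquad b_v:=Q(v,v)-S(\cdot,v)=O(\delta\log n)\quad(|v|=1).\tag{4.7}$$

### Step 4. The new metric

For $z,v\in T_pM_0$, let $\gamma_z(t)=\exp_p(tz)$, and let $v_t$ be the parallel transport of $v$ along $\gamma_z$. Define smooth tensor fields on $M_0$ by
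$$\bar Q(v,v)=\int Q_{\gamma_z(1)}(v_1,v_1)\,\mu(z)\,dz,$$
$$T(v,v)=-\frac12\int\!\!\int_{-1}^1(1-|t|)\,\langle\mathrm{Rm}(\dot\gamma_z,v_t)v_t,\dot\gamma_z\rangle\,dt\,\nu(z)\,dz .$$
Set $g=g_0+2\bar Q+2T$ and $M=(M_0,g)$. Since $g-g_0=O_*(\delta)$, this is a complete Riemannian metric.

In $D$, let $\Gamma$ be the linearized Christoffel symbol, given by $\langle\Gamma(z,z),v\rangle=2\partial_zh_0(z,v)-\partial_vh_0(z,z)$. Put
$$\Gamma_z(x)=\int_{-1}^1(1-|t|)\,\Gamma(x+tz)(z,z)\,dt,\qquad W=\frac12\int\Gamma_z\,\nu(z)\,dz.$$
Integrate the identity
$$\partial_z^2h_0(v,v)=\partial_v\langle\Gamma(z,z),v\rangle-\mathcal R[h_0](z,v),$$
evaluated at $x+tz$, against $\frac12(1-|t|)\,dt\,\nu(z)\,dz$. By Step 1, up to errors $O_*(\delta^2)$ in $C^2$, we get $\nu*h_0-h_0=\operatorname{sym}DW+T$, and also $\bar Q=\mu*Q$. Hence, on $B(0,1)$,
$$g=g_E+2(h-\operatorname{sym}DW)+O_*(\delta^2)\ \text{ in }C^2,\qquad h=\nu*h_0+\mu*Q.\tag{4.8}$$
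By (4.7), for unit $v$,
$$h(v,v)=\partial_v(\nu*F_v)+\mu*b_v.\tag{4.9}$$

### Step 5. Curvature

Given a 2-plane in $T_oM$, choose unit vectors $v_1,v_2,v_3$ in it with sum $0$. Expanding $v_3=-v_1-v_2$ gives
$$\sum_{\rm cyclic}\partial_2\partial_3h(v_1,v_1)=\mathcal R[h](v_1,v_2).$$
Since $|v_1\wedge v_2|^2=3/4$, it follows from (2.1), (4.1), (4.8) and (4.9) that the curvature of this plane satisfies
$$\tfrac34\,\mathrm{Sec}=\partial_1\partial_2\partial_3(\nu*F)(0)+O(\delta s^{-2}\log n)+O_*(\delta^2).$$

Let $a=0.995$ and $D_i\phi=\phi(\cdot+av_i)-\phi$. By (4.6) and (4.1), the function $\partial_1\partial_2\partial_3(\nu*F)$ is $O(\delta/s)$-Lipschitz. So it equals $a^{-3}D_1D_2D_3(\nu*F)+O(\delta/s)$. By (4.5) and (4.1),
$$D_1D_2D_3(\nu*F)=\nu*\mathrm{Hex}\,\rho+O(\delta/s),\qquad \mathrm{Hex}\,\rho:=\sum_{\rm cyclic}D_2D_3\big[\rho(\cdot,\cdot+av_1)\big].$$

The number $\mathrm{Hex}\,\rho(y)$ is the sum of $\rho$ over the six spokes of a regular hexagon of radius $a$ about $y$, minus its sum over the six sides. For any vector field $\xi$, we have $\mathrm{Hex}\,G\xi=D_1D_2D_3\sum_i\langle\xi,v_i\rangle=0$.

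Take $\xi=f_yq-\mathrm{id}$. By (4.2), $|\rho-G\xi|\le2\delta+O_*(\delta^2)$ on each of the twelve edges. Thus $|\mathrm{Hex}\,\rho|\le24\delta+O_*(\delta^2)$, and
$$|\mathrm{Sec}|\le\Big(\frac{32}{a^3}+\frac Cs+\frac{C\log n}{s^2}+\frac1{100}\Big)\delta .$$
Here $32/a^3<32.5$. For large $C_1$ the right side is at most $(32.6+K/100)\delta\le K\delta$. This proves assertion 2.

### Step 6. Distances

Let $\nu*\rho$ denote the average of $\rho(y+z,y'+z)$ over $z\sim\nu$. By (2.1), (4.5), (4.8) and (4.9), for $y,y'\in B(0,1/5)$,
$$d_g(y,y')=d_X(qy,qy')+(\nu*\rho-\rho)-GW+O(\delta\log n).\tag{4.10}$$
We remove the middle terms by moving points.

Write $\Delta_w\phi=\phi(\cdot+w)+\phi(\cdot-w)-2\phi$. For functions of two points, both points are translated. With $w=z/k$,
$$\Delta_z\phi=\sum_{|j|<k}(k-|j|)\,\Delta_w\phi(\cdot+jw),\qquad\Gamma_z=\sum_{|j|<k}(k-|j|)\,\Gamma_w(\cdot+jw),\tag{4.11}$$
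and the weights sum to $k^2$. We have $\nu*\rho-\rho=\frac12\int\Delta_z\rho\;\nu(z)\,dz$. So (4.4) gives, on $B(0,1/5)$,
$$\nu*\rho-\rho=G\bar V+O(k^2\delta),\qquad\bar V(y)=\frac12\int\sum_{|j|<k}(k-|j|)\,\Delta_w\xi_{jw}(y+jw)\,\nu(z)\,dz.\tag{4.12}$$
Both $\bar V$ and $W$ have supremum and Lipschitz constant $O_*(\delta)$.

We now show that $\bar V-W$ is close to a globally defined vector field. For $p\in M_0$ and $w\in T_pM_0$ with $|w|\le1/20$, use coordinates centred at $p$ to define
$$m(p,w)=f_0(q(w))+f_0(q(-w))-2f_0(q(0))\in T_pM_0.$$
This is $O_*(\delta)$. By Lemma 3(b), it can be computed in any nearby chart with error $O(\delta)$. The geodesic equation gives $\exp_yw+\exp_y(-w)-2y=-\Gamma_w(y)+O_*(\delta^2)$. So in any $D$, (4.3) yields
$$m(y,w)=\Delta_w\xi_x(y)-\Gamma_w(y)+O(\delta)\qquad(|y-x|\le1/4,\ |w|\le1/25).$$
The two main terms change by $O_*(\delta^2)$ when $(y,w)$ moves by $O_*(\delta)$. Define
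$$V(p)=\frac12\int\sum_{|j|<k}(k-|j|)\;m\big(\gamma_z(j/k),\,\dot\gamma_z(j/k)/k\big)\,\nu(z)\,dz,$$
where each summand is transported back to $p$ along $\gamma_z$. By Step 1 and (4.11), in every $D$,
$$V=\bar V-W+O(k^2\delta)\quad\text{on }B(0,1/5).$$

Put $\Phi(p)=\exp_p(-V(p))$. On $B(0,1/5)$ we have $\Phi=\mathrm{id}-(\bar V-W)+O(k^2\delta)$. Solving $y=(\bar V-W)(y)$ shows that $o$ is within $O(k^2\delta)$ of the image of $\Phi$. Also, (4.10) and (4.12) give
$$d_g(\Phi p,\Phi p')=d_X(qp,qp')+O(k^2\delta)\quad\text{whenever }d_{g_0}(p,p')<1/10.$$

For $x\in X$, choose $p$ with $d(qp,x)=O(\delta)$ and set $\Psi x=\Phi p$. The last estimate shows that a different choice of $p$ moves $\Psi x$ by $O(k^2\delta)$. So $\Psi$ has $O(k^2\delta)$-dense image. If $d_X(x,x')$ or $d_g(\Psi x,\Psi x')$ is less than $1/20$, then $d_{g_0}(p,p')<1/10$.

By (F1), $\Psi$ is a $(1+Ck^2\delta,Ck^2\delta)$-quasi-isometry. Since $k^2\le Cn(1+K^{-1}\log n)$, assertion 1 follows. Assertion 3 follows from (F2), after increasing $C$. ∎

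## 5. Proof of Theorem 2

Let $b=C_2K$, where $C_2$ is a large absolute constant fixed at the end. Since $A\ge1$, we may assume that $n$ is large and $b\le n^{3/5}$. Put
$$\ell=\min\{\log n,\ b^{-1}\log^2n\},\qquad\lambda=\sqrt{b/\ell},\qquad N=\lceil n^3/b^2\rceil .$$
Then $\ell\le\log n$ and $\ell\lambda\le\log n$. We must show that $A\ge c\ell n/b$.

### Step 1. A random function

Write points of $\mathbb R^n$ as $(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$, with $m=\lfloor n/2\rfloor$. For $a\le N$, choose independently uniform signs $\epsilon_a$ and uniform unit vectors $\theta_a\in\mathbb R^m$ and $u_a\in\mathbb R^{n-m}$.

Let $\zeta$ be a radial cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Let $\chi:\mathbb R\to[0,1]$ be smooth and even, with
$$\chi(t)=0\ \text{ for }|t|\le n^{-2/5},\qquad\chi(t)=1\ \text{ for }|t|\ge n^{-1/3},\qquad|t\chi'(t)|\le C/\log n.$$
With $R=10\sqrt n/\lambda$ and $\psi(t)=t^2(1-\chi(t))$, define
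$$\phi_a(x)=\epsilon_a\ell\cos(\lambda\langle\theta_a,x\rangle)\,\zeta(x/R),$$
$$H(x,e)=\sum_a\phi_a(x)\,\psi(\langle u_a,e\rangle),\qquad f(x)=\sum_a\phi_a(x)\,u_a\otimes u_a .$$
With probability tending to $1$, the following three properties hold.

**(i)** $\Sigma:=\sum_{a,a'}\epsilon_a\epsilon_{a'}\langle\theta_a,\theta_{a'}\rangle^2\langle u_a,u_{a'}\rangle^2\ge N/2$.

Indeed, $\Sigma$ has mean $N$ and variance $O(N^2n^{-4})$.

**(ii)** $\sum_{a\in J}\langle u_a,p\rangle^2\le C|p|^2$ for all $p$ and all $J$ with $|J|\le n^{9/10}$.

For a fixed $J$ this fails with probability at most $2e^{-n}$, by the standard norm bound for matrices with independent subgaussian rows [11, Theorem 4.6.1]. There are only $e^{o(n)}$ such sets $J$.

**(iii)** $|\partial_v^2H(x,e)|\le C$ for all $x$ and all $|v|,|e|\le1$, the derivative being taken in $x$.

To prove this, write $\partial_v^2H=\sum_aY_a(\tau)$, where $\tau=(x/R,v,e)$ ranges over a product of three balls of radius at most $2$. The $Y_a$ are independent and symmetric. We have $|\psi(t)|\le\min(t^2,n^{-2/3})$ and $|\psi'(t)|\le C|t|$, and a coordinate of $\theta_a$ or $u_a$ has $L^p$ norm at most $C\sqrt{p/n}$. Differentiation and Hölder's inequality give
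$$\|Y_a(\tau)-Y_a(\tau')\|_4\le Cbn^{-2}|\tau-\tau'|,\qquad\|Y_a(\tau)\|_p\le Cpbn^{-5/3}.$$
By Cauchy–Schwarz, for integers $p\ge2$,
$$\mathbb E|Y_a(\tau)-Y_a(\tau')|^p\le p!\,(Cbn^{-2}|\tau-\tau'|)^2(Cbn^{-5/3})^{p-2}.$$
Bernstein's inequality therefore bounds the increment of $\sum Y_a$ by
$$C\big(|\tau-\tau'|\sqrt{t/n}+tbn^{-5/3}\big)$$
outside an event of probability $2e^{-t}$.

Chain from $\tau=0$ along $2^{-j}$-nets, which have at most $e^{Cnj}$ points, for $1\le j\le C\log n$. At level $j$ take $t=C'nj$ with $C'$ large. The total is
$$O\Big(\sum_j2^{-j}\sqrt j+bn^{-2/3}\log^2n\Big)=O(1).$$
The remainder is $O(1)$, because $\sum Y_a$ is $n^C$-Lipschitz. This proves (iii).

Fix a choice satisfying (i)–(iii). By (ii), for $|p|\le2$ only $O(n^{4/5})$ indices have $\chi(\langle u_a,p\rangle)\ne0$. Using (ii) again,
$$|H(x,e)-f(x)(e,e)|\le C\ell\qquad(|e|=1).\tag{5.1}$$

### Step 2. The space $X_\varepsilon$

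From now on $n$ is fixed. The notation $O'$ allows dependence on all parameters except $\varepsilon$. For small $\varepsilon>0$, let $X_\varepsilon$ be $\mathbb R^n$ with the reversible Finsler metric
$$\|w\|_{(x,y)}=|w|\big(1+\varepsilon H(x,w/|w|)\big).$$
It is a length space. Its geodesics have Euclidean acceleration $O'(\varepsilon)$, so at bounded distances
$$d(p,p')=|w|+\varepsilon\int_{[p,p']}H(\cdot,e)\,ds+O'(\varepsilon^2),\qquad w=p'-p,\quad e=w/|w|.\tag{5.2}$$

*We claim that, for small $\varepsilon$, $X_\varepsilon$ is $C_0\varepsilon$-close to $\mathbb R^n$ at scale $1$, with $C_0$ absolute.*

Translate the centre of a given ball to $0$, and let $l_a$ be the affine Taylor polynomial of $\phi_a$ there. On $B(0,2)$ we have $|l_a|+|\nabla l_a|\le C\log n$. For $p,p'\in B(0,2)$ with midpoint $\bar p$, property (iii) shows that the integral in (5.2) equals
$$|w|\sum_al_a(\bar p)\,\psi(\langle u_a,e\rangle)+O(1).\tag{5.3}$$
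Define
$$\xi_a(p)=l_a(p)\langle u_a,p\rangle u_a-\tfrac12\langle u_a,p\rangle^2\nabla l_a,\qquad\xi(p)=\sum_a\big(1-\chi(\langle u_a,p\rangle)\big)\xi_a(p).$$
Since $\operatorname{sym}D\xi_a=l_a\,u_a\otimes u_a$, we have $G\xi_a=|w|\,l_a(\bar p)\langle u_a,e\rangle^2$.

Let $t,t',t''$ be the inner products of $u_a$ with $p,p',e$, and put $T_a=|t|+|t'|+|t''|$. The contribution of the index $a$ to the difference between $G\xi$ and the main term of (5.3) is
$$\chi(t)\langle\xi_a(p),e\rangle-\chi(t')\langle\xi_a(p'),e\rangle+\chi(t'')\,|w|\,l_a(\bar p)\,t''^2 .$$
This expression vanishes if all three values of $\chi$ are replaced by $\chi(T_a)$. For $\tau\in\{t,t',t''\}$, the coefficient of $\chi(\tau)$ is $O(|\tau|T_a\log n)$, while
$$|\tau|\,|\chi(\tau)-\chi(T_a)|\le\frac{C|\tau|\log(T_a/|\tau|)}{\log n}\le\frac{CT_a}{\log n}.$$
So the contribution is $O(T_a^2)$. It is nonzero for only $O(n^{4/5})$ indices, so by (ii) the total is $O(1)$.

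Thus $\mathrm{id}+\varepsilon\xi$ maps $B(0,2)$, with the metric of $X_\varepsilon$, into Euclidean space with distortion $O(\varepsilon)$. It fixes $0$, and its image contains $B(0,3/2)$. All estimates are uniform in the centre, so the claim follows.

### Step 3. Linearizing an approximating manifold

Let $\delta=C_0\varepsilon$, and let $\Psi:X_\varepsilon\to M$ be given by the hypothesis of Theorem 2. Rounding to a fine lattice makes $\Psi$ Borel, at an additional error of at most $2\varepsilon$. Fix a large $L$. By (F2), $\mathrm{inj}_M\to\infty$ as $\varepsilon\to0$.

We use the almost linear coordinates of Jost and Karcher [10]. For an orthonormal frame $e_i$ at $o=\Psi(0)$, they are
$$\tfrac14\big(d(\exp_o(-e_i),\cdot)^2-d(\exp_oe_i,\cdot)^2\big).$$
Their differentials at $o$ are orthonormal. By Hessian comparison, their Hessians are $O'(\varepsilon)$ on $B(o,100L)$. They therefore form coordinates in which the metric is $g_E+2\varepsilon h$, with $\|h\|_{C^1}=O'(1)$. By (2.1), for small $\varepsilon$,
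$$|\mathcal R[h](\theta,u)|\le CK\qquad(|\theta|=|u|=1).$$

By Lemma 3(a), after an isometric change of coordinates, $\Psi=\mathrm{id}+\varepsilon\eta$ on $B(0,10L)$, with $\eta=O'(1)$. The quasi-isometry inequality, together with (2.1), (5.1) and (5.2), gives
$$|I(h-f)+G\eta|\le C(A+\ell)\,|p-p'|\qquad(|p-p'|\ge1).$$
Using a third point on the same line, we get the bound $C(A+\ell)$ for closer pairs. By Lemma 5, the distribution $Z=h-f+\operatorname{sym}D\eta$ satisfies
$$|\langle Z(e,e),\phi\rangle|\le C(A+\ell)\big(\|\phi\|_1+\|\partial_e\phi\|_1\big)\tag{5.4}$$
on each line parallel to $e$, and hence on $B(0,5L)$.

Let $\beta_L$ be the dilation by $L$ of a fixed smooth probability density on the unit ball of $\mathbb R^{n-m}$. For $|x|\le2L$ and $u\in\mathbb R^{n-m}$, put
$$\bar Z(x)(u,u)=\int\big[(h-f)(u,u)\,\beta_L-\langle\eta,u\rangle\,\partial_u\beta_L\big]\,dy,$$
and put $\bar Z(x)=0$ for $|x|>2L$. This is a quadratic form in $u$. For large $L$, its operator norm is at most $C(A+\ell)$ by (5.4).

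For unit vectors $\theta\in\mathbb R^m$ and $u\in\mathbb R^{n-m}$, the identity $\mathcal R[Z+f]=\mathcal R[h]$ reads
$$\partial_\theta^2(Z+f)(u,u)=-\mathcal R[h](\theta,u)+2\partial_\theta\partial_uZ(\theta,u)-\partial_u^2Z(\theta,\theta).$$
Let $\gamma$ be the centred Gaussian density on $\mathbb R^m$ with covariance $\lambda^{-2}\mathrm{Id}$. Test the identity against $\gamma(x)\zeta(x/L)\beta_L(y)$.

By (5.4) and polarization, the last two terms tend to $0$ as $L\to\infty$, because a derivative falls on $\beta_L$. The error from then removing $\zeta(x/L)$ also tends to $0$. Choosing first $L$ large and then $\varepsilon$ small, we obtain
$$\Big|\int(f+\bar Z)(u,u)\,\partial_\theta^2\gamma\,dx\Big|\le CK.\tag{5.5}$$

### Step 4. Conclusion

Since $\int_{|x|>R}\gamma\le e^{-n}$, removing the cutoff from $f$ changes the next integral by $O(1)$. Also $\int\cos(\lambda\langle\theta_a,x\rangle)\,\gamma\,dx=e^{-1/2}$. Hence
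$$\int f(u,u)\,\partial_\theta^2\gamma\,dx=-e^{-1/2}b\sum_{a'}\epsilon_{a'}\langle\theta_{a'},\theta\rangle^2\langle u_{a'},u\rangle^2+O(1).$$
Take $(\theta,u)=(\theta_a,u_a)$ in (5.5), multiply by $\epsilon_a$, and sum over $a$. Since $\partial_\theta^2\gamma=\lambda^2(\lambda^2\langle\theta,x\rangle^2-1)\gamma$, this gives
$$e^{-1/2}b\,\Sigma\le CKN+\lambda^2\Big|\int\operatorname{tr}(\bar Z\Lambda)\,\gamma\,dx\Big|,\qquad\Lambda(x)=\sum_a\epsilon_a\big(\lambda^2\langle\theta_a,x\rangle^2-1\big)u_a\otimes u_a .$$

The Gaussian fourth-moment formula gives $\int\|\Lambda\|_{HS}^2\,\gamma\,dx=2\Sigma$. Also $\|\bar Z\|_{HS}\le C(A+\ell)\sqrt n$. By Cauchy–Schwarz and (i),
$$b\le CK+C(A+\ell)\lambda^2\sqrt{n/N}\le CK+C(A+\ell)\frac{b^2}{\ell n}.$$
Here $C$ does not depend on $C_2$. Taking $C_2=2C$ gives $A+\ell\ge c\ell n/b$. Since $n/b\ge n^{2/5}$ is large, we conclude that $A\ge c'\ell n/b$. ∎
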